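\documentclass[11pt, a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{url}

\newcommand{\sm}{\setminus}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\dic}{\vec{\chi}}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\vol}{vol}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}

\begin{document}

\title[Spectral Bound for Colourings of Clique-Free Graphs]{Spectral Bound for Colourings of Clique-Free Graphs and Digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A graph is \emph{$K_r$-free} if it has no clique on $r$ vertices.
We show that, for fixed $r$, every $K_r$-free graph with spectral radius $\rho$ has chromatic number $O(\rho/\log\rho)$.
The same bound holds for the dichromatic number of a digraph whose underlying graph is $K_r$-free.
Both bounds are tight up to a constant factor.
Thus the Alon--Krivelevich--Sudakov conjecture, recently proved by OpenAI, remains true when the maximum degree is replaced by the spectral radius.
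Earlier work gave this only for the fractional chromatic number.
\end{abstract}

\maketitle

\section{Introduction}

Graphs and digraphs in this paper are finite and have no loops or parallel edges, although a digraph may have two opposite arcs.
Logarithms are natural.
The \emph{spectral radius} $\rho(G)$ of a graph or digraph $G$ is that of its adjacency matrix.
A graph of maximum degree $\Delta$ satisfies $\sqrt{\Delta} \leq \rho(G) \leq \Delta$, and Wilf~\cite{Wilf} sharpened the greedy bound $\chi(G) \leq \Delta+1$ to $\chi(G) \leq \rho(G)+1$.
The greedy bound can also be sharpened by forbidding a clique.
Johansson~\cite{Joh} showed that triangle-free graphs have chromatic number $O(\Delta/\log\Delta)$, and Molloy~\cite{Molloy} obtained the leading constant $1$.
Alon, Krivelevich and Sudakov~\cite{AKS} conjectured that $O_r(\Delta/\log\Delta)$ colours suffice for $K_r$-free graphs, and this was recently proved by OpenAI~\cite{OAIcol}.

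We consider the problem of making both improvements at once.
Martinsson and Steiner~\cite{MS} raised it for $r=3$: they proved that triangle-free graphs have fractional chromatic number at most $(1+o(1))\rho/\log\rho$, and conjectured the same for the chromatic number.
For general $r$, the weighted theorem of Davies, Dhawan, Methuku, Nguyen and Seo~\cite{DDMNS}, applied with a Perron vector as the weights, bounds the fractional chromatic number by $O(r\rho/\log\rho)$.
Wilf's argument does not help in passing to ordinary colourings.
It uses only that $G$ is $\lfloor\rho\rfloor$-degenerate, and there are $d$-degenerate triangle-free graphs with chromatic number $d+1$ (see~\cite{KN}).
Theorem~\ref{thm:Main} determines the order of magnitude for every $r$.

\begin{thm} \label{thm:Main}
For every integer $r \geq 3$ there is a constant $C_r$ such that, for any real $\rho \geq 2$, every $K_r$-free graph $G$ with $\rho(G) \leq \rho$ satisfies $\chi(G) \leq C_r\, \rho/\log\rho$.
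\end{thm}

Since any graph $F$ is a subgraph of a clique, the same holds for $F$-free graphs.
The bound is tight up to the value of $C_r$, as there are graphs of arbitrarily large girth with maximum degree $\Delta$ and chromatic number $\Omega(\Delta/\log\Delta)$~\cite{Bol}.
We do not obtain the constant $1+o(1)$ conjectured in~\cite{MS} for $r=3$, and unlike~\cite{OAIcol} we do not treat list or correspondence colourings.

The \emph{dichromatic number} $\dic(D)$ of a digraph $D$ is the least number of parts in a partition of $V(D)$ into sets that induce no directed cycle.
Mohar~\cite{Mohar} extended Wilf's bound by showing that $\dic(D) \leq \rho(D)+1$.
Theorem~\ref{thm:Main} extends in the same way.

\begin{thm} \label{thm:Digraph}
For any integer $r \geq 3$ and real $\rho \geq 2$, every digraph $D$ with $\rho(D) \leq \rho$ whose underlying graph is $K_r$-free satisfies $\dic(D) \leq 2C_r\, \rho/\log\rho$.
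\end{thm}

The spectral radius is at most the maximum out-degree, and also at most the maximum in-degree.
So if the underlying graph of $D$ is $K_r$-free and every vertex has $\min\{d^+(v), d^-(v)\} \leq d$, then dividing $V(D)$ into two parts gives $\dic(D) = O_r(d/\log d)$.
For all oriented graphs with this degree condition, Kawarabayashi and Picasarri-Arrieta~\cite{KP} conjectured the bound $(1-\varepsilon)d+O(1)$, while Erd\H{o}s and Neumann-Lara (see~\cite{Erdos}) conjectured $O(\Delta/\log\Delta)$ in terms of the maximum total degree.
Theorem~\ref{thm:Digraph} gives more than either conjecture when the clique number is bounded, but it does not settle them in general.

Our proof builds on several earlier ideas.
The use of mean-one multipliers to offset triangles, and of vertex splitting to count them, is due to OpenAI~\cite{OAIind, OAIcol}; we split by growing balls rather than by estimating the entropy of random walks.
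The entropy potential comes from Davies~\cite{Davies} and~\cite{OAIind}, and a weighted potential and triangle bound appear in~\cite{DDMNS}.
Deng, Tang and Yang~\cite{DTY} pass from weighted local sampling rules to colourings by separating ranges of weights, taking a fixed point, and using a degree reduction of Bowen, M\'ath\'e and Pikhurko.
We follow this scheme, but reduce the spectral radius instead of the maximum degree.
Weighting a digraph by a left Perron vector in order to control in-neighbourhoods, as we do in Lemma~\ref{lem:Order}, is a technique used by Knox and \v{S}\'amal~\cite{KS}.

\section{Proof of Theorem~\ref{thm:Main}}

Fix $r \geq 3$. All constants may depend on $r$.
We will halve the spectral radius by removing $O(\rho/\log\rho)$ independent sets.
These sets are supplied by Lemma~\ref{lem:Sample}, and come from a random greedy process (Lemma~\ref{lem:Process}) in which the only obstacle is triangles.
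Lemmas~\ref{lem:Sparse}--\ref{lem:Triangles} deal with this obstacle.

A \emph{weighted graph} has a weight $q_v > 0$ on each vertex.
The weight of an edge or triangle is the product of the weights of its vertices.
We denote by $M$ and $T$ the total weights of the edges and of the triangles, and write
$$q(X) = \sum_{v \in X} q_v, \qquad s_v = q(N(v)), \qquad e(X,Y) = \sum_{u \in X} q_u\, q(N(u) \cap Y).$$
A \emph{multiplier} is a random vector $(m_v)$, taking finitely many values, with $m_v \geq 0$ and $\E m_v = 1$ for each vertex $v$.
We set $0 \log 0 = 0$.
The first lemma and its proof are from~\cite[Section~2]{OAIcol}.

\begin{lemma} \label{lem:Sparse}
For each $j \geq 2$ there is $D_j \geq 1$ such that, for $0 < \varepsilon \leq 1/2$, every $K_j$-free weighted graph of total vertex weight $s$ has a multiplier $(n_v)$ with $n_v \leq D_j \varepsilon^{-(j-2)}$ and $\E \sum_{uv \in E} q_u q_v n_u n_v \leq \varepsilon s^2$.
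\end{lemma}

\begin{proof}
For $j = 2$ take $n_v = 1$.
For $j>2$, repeatedly remove from the remaining graph a neighbourhood of weight more than $\varepsilon s/4$.
This gives $K_{j-1}$-free sets $X_1, \ldots, X_t$ and a remainder $X_0$ of edge weight at most $\varepsilon s^2/8$.
If $t = 0$, take $n_v = 1$.
Otherwise choose one set, namely $X_0$ with probability $1/2$ and $X_i$ with probability $p_i = q(X_i)/(2\sum_{l \geq 1} q(X_l)) > \varepsilon/8$.
Put $n_v = 0$ outside the chosen set.
If $X_0$ is chosen, put $n_v = 2$ on it.
If $X_i$ is chosen, use on it the multiplier given by induction for $\varepsilon/4$, divided by $p_i$.
The expected edge weight is at most $\varepsilon s^2/4 + \sum_{i \geq 1} \varepsilon q(X_i)^2/(4p_i) \leq \varepsilon s^2$.
\end{proof}

Let $\omega_t(u,v)$ be the sum, over all walks from $u$ to $v$ of length between $1$ and $t+1$, of the product of the weights of the internal vertices (with multiplicity).
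Suppose that $Z \geq e^2$ and that $s_v \leq Z$ for all $v$.
We define
\begin{gather*}
R(Z) = \lceil 9 \log^2 Z \rceil, \qquad h(Z) = (5R(Z)+2)\log Z \leq 50 \log^3 Z, \\
B_Z(u) = \{v \mid \omega_{R(Z)}(u,v) \geq Z^{-4R(Z)}\}.
\end{gather*}
The set $B_Z(u)$ contains $N(u)$ and lies within distance $R(Z)+1$ of $u$.
Moreover, $v \in B_Z(u)$ if and only if $u \in B_Z(v)$.
Since $\sum_v q_v \omega_t(u,v) \leq Z + \cdots + Z^{t+1} \leq Z^{t+2}$, we have
\begin{equation} \label{eq:ball}
q(B_Z(u)) \leq e^{h(Z)}.
\end{equation}

For $\Lambda \geq e^2$, a \emph{$\Lambda$-graph} is a $K_r$-free weighted graph in which each vertex also has a \emph{scale} $y_v \in \{1, 2, 4, \ldots\}$, and $y_v, s_v \leq \Lambda$ for all $v$.
Fix a constant $C \geq 1$ such that, for all $h \geq 3$,
\begin{equation} \label{eq:C}
2\log\big(1 + D_r e^{8(r-1)h}\big) \leq Ch.
\end{equation}
A pair $(X,Y)$ of disjoint vertex sets in a $\Lambda$-graph is \emph{dense} if there are reals $b \geq 1$ and $3 \leq h \leq h(\Lambda)$ such that $q(X \cup Y) \leq be^h$, all scales in $X \cup Y$ are at most $be^h$, and
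$$e(X,Y) > Ch \sum_{v \in X} y_v q_v + b^2 e^{-h}.$$
A vertex $u$ is \emph{unstable} if $B_\Lambda(u)$ contains both sets of some dense pair, and \emph{stable} otherwise.

\begin{lemma} \label{lem:Dense}
Let $(X,Y)$ be a dense pair in a $\Lambda$-graph and let $0 < p \leq e^{-4h(\Lambda)}$.
Then there is a multiplier $(m_v)$, equal to $1$ outside $X \cup Y$, such that $|\Cov(m_u,m_v)| \leq p e^{Ch(\Lambda)}$ for $u \neq v$ and
\begin{equation} \label{eq:cost}
\sum_v y_v q_v\, \E[m_v \log m_v] + \sum_{uv \in E} q_u q_v \Cov(m_u,m_v) \leq -p.
\end{equation}
\end{lemma}

\begin{proof}
Let $b$ and $h$ be as in the definition, and put $k = e^{4h}$.
Apply Lemma~\ref{lem:Sparse} to the graph induced on $X$ with $\varepsilon = k^{-2}$, obtaining a multiplier $(n_v)$ bounded by $n^* = D_r e^{8(r-2)h}$.
Independently, let $\eta$ be $1$ with probability $p$ and $0$ otherwise.
Define
$$m_v = 1 - kp + k\eta n_v \quad (v \in X), \qquad m_v = \frac{1-\eta}{1-p} \quad (v \in Y).$$

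For $v \in X$ we have $m_v \log m_v \leq 0$ when $\eta = 0$.
Hence, by (\ref{eq:C}),
$$\E[m_v \log m_v] \leq p(1+k)\log(1+kn^*) \leq pkCh.$$
For $v \in Y$ we have $\E[m_v \log m_v] = -\log(1-p) \leq 2p$.
The covariance of $m_u$ and $m_v$ is $k^2p(\E[n_un_v] - p)$ within $X$, is $p/(1-p) \leq 2p$ within $Y$, and is $-kp$ between $X$ and $Y$.
Each has absolute value at most $pk^2n^* \leq pe^{Ch}$.
The left side of (\ref{eq:cost}), divided by $p$, is therefore at most
$$kCh \sum_{v \in X} y_vq_v + 2\sum_{v \in Y} y_vq_v + q(X)^2 + q(Y)^2 - k\,e(X,Y).$$
As the pair is dense, this is at most $4b^2e^{2h} - b^2e^{3h} \leq -1$.
\end{proof}

We call the left side of (\ref{eq:cost}) the \emph{cost} of the multiplier.
So each unstable vertex has a multiplier of negative cost nearby.
The stable vertices, in turn, span few triangles.

\begin{lemma} \label{lem:Triangles}
There is a constant $C'$ such that, in any $\Lambda$-graph with $\Lambda$ sufficiently large, the triangles with three stable vertices have total weight at most $C' \sum_v y_v q_v s_v$.
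\end{lemma}

\begin{proof}
Let $C_1$ be a sufficiently large constant and assume that $\Lambda \geq C_1$.
Fix powers of two $1 \leq b \leq b' \leq \Lambda$, and put $\kappa = b'/b$ and $Z_* = C_1\kappa^2$.
Let $H$ be the graph induced on the stable vertices with scales in $[b,b']$, with all weights and scales divided by $b$.

A \emph{splitting} of $H$ is a graph $F$ with a homomorphism $\pi: F \to H$ that maps distinct edges to distinct edges.
Each vertex of $F$ takes the weight and scale of its image, so $M(F) \leq M(H)$.
Call a triangle of $F$ \emph{marked} if its least scale is $1$ and its greatest scale is $\kappa$.
We write $T^*(F)$ for the total weight of the marked triangles.

Let $u \in V(F)$ and let $X, Y \subseteq V(F)$, not necessarily disjoint, be such that $\pi(X \cup Y)$ lies in the set $B_\Lambda(\pi(u))$ of the original graph.
If $3 \leq h \leq h(\Lambda)$ and $q(X \cup Y), \kappa \leq e^h$, then
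\begin{equation} \label{eq:cross}
e_F(X,Y) \leq 2Ch \sum_{v \in X} y_vq_v + 4e^{-h}.
\end{equation}
Indeed, $e_F(X,Y) \leq e_H(\pi(X),\pi(Y))$, and taking images does not increase $q(X \cup Y)$ or the sum on the right.
So we may assume that $F = H$.
For a uniformly random set $S \subseteq V(H)$, the pair $(X \cap S, Y \sm S)$ is not dense, because $u$ is stable.
Taking expectations gives $\frac14 e_H(X,Y) \leq \frac12 Ch\sum_{v \in X} y_vq_v + e^{-h}$, which is (\ref{eq:cross}).

\medskip
\noindent\emph{Claim.}
Let $Z_* \leq Z \leq \Lambda$, and let $F$ be a splitting of $H$ with $s_v \leq Z$ for all $v$.
Then there is a splitting $F'$ of $H$ with $s_v \leq Z^{2/3}$ for all $v$ and
$$T^*(F') \geq \Big(1 - \frac{12}{\log Z}\Big) T^*(F) - \frac{4M(H)}{Z}.$$

To prove the claim, write $\xi = \log Z$, $R = R(Z)$ and $h = h(Z)$, and let $B(u)$ be the set $B_Z(u)$ computed in $F$.
Distinct walks in $F$ starting at $u$ have distinct images, and weights in the original graph are no smaller than in $F$.
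Hence $\pi(B(u)) \subseteq B_\Lambda(\pi(u))$.
Let
$$X_u = \{v \in N(u) \mid q(N(v) \cap B(u)) > Z^{2/3}\}.$$
By (\ref{eq:ball}) and (\ref{eq:cross}),
$$Z^{2/3}q(X_u) \leq e(X_u,B(u)) \leq 2Ch\kappa\, q(X_u) + 4e^{-h}.$$
As $C_1$ is large, $2Ch\kappa \leq 100C\xi^3Z^{1/2} \leq Z^{2/3}/2$, and so $q(X_u) \leq 1/Z$.
Thus the triangles that contain some vertex $u$ together with a member of $X_u$ have weight at most $\sum_u q_u s_u/Z \leq 2M(H)/Z$.

Now fix $v \in V(F)$.
The \emph{link} of $v$ is the graph on $\{u \in N(v) \mid v \notin X_u\}$ in which $u$ and $z$ are adjacent if $vuz$ is a marked triangle.
Let $t_v$ be its total edge weight.
We extract disjoint \emph{pieces} from the link as follows.
Let $U$ be the set of link vertices not yet removed.
For $u \in U$ let $d(u)$ be the weight of its link-neighbours in $U$, and for $P \subseteq U$ let $\vol(P) = \sum_{u \in P} q_ud(u)$.
If some $u \in U$ has $d(u) < 1/Z$, discard it.
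Otherwise choose any $u \in U$, let $P_0$ be its set of link-neighbours in $U$, and obtain $P_{i+1}$ from $P_i$ by adding every vertex of $U$ whose link-neighbours in $P_i$ have weight at least $Z^{-4}$.
We have $Z^{-2} \leq \vol(P_0) \leq \vol(P_R) \leq Z^2$ and $(1+1/\xi)^R \geq e^{R/(2\xi)} > Z^4$.
So there is $i < R$ with
$$\vol(P_{i+1}) \leq (1+1/\xi)\vol(P_i).$$
Declare $P_i$ to be a piece and remove it from $U$.
Repeat until $U$ is empty.

By induction on $j$, every $z \in P_j$ has $\omega_j(u,z) \geq Z^{-4j}$ in $F$.
Hence $P_i \subseteq N(v) \cap B(u)$, and since $v \notin X_u$ we obtain $q(P_i) \leq Z^{2/3}$.
The link edges from $P_i$ to $P_{i+1} \sm P_i$ have weight at most $\vol(P_i)/\xi$.
Those from $P_i$ to $U \sm P_{i+1}$ have weight at most $Z \cdot Z^{-4} \leq \vol(P_i)/\xi$.
The volumes of the pieces, each measured at its removal, sum to at most $2t_v$.
Allowing for the discarded vertices, the link edges that do not lie inside a piece have weight at most $4t_v/\xi + s_v/Z$.

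Let $F'$ have a vertex $(v,P)$, mapped to $\pi(v)$, for each $v \in V(F)$ and each piece $P$ of the link of $v$.
Join $(v,P)$ to $(u,P')$ if $u \in P$ and $v \in P'$.
Then $F'$ is a splitting of $H$ in which every neighbourhood has weight at most $Z^{2/3}$.
A marked triangle of $F$ lifts to $F'$ if, for each of its vertices, the other two lie in a common piece of the link of that vertex.
Since $\sum_v q_vt_v \leq 3T^*(F)$, the marked triangles that fail to lift have weight at most
$$\frac{2M(H)}{Z} + \sum_v q_v\Big(\frac{4t_v}{\xi} + \frac{s_v}{Z}\Big) \leq \frac{12\,T^*(F)}{\xi} + \frac{4M(H)}{Z}.$$
This proves the claim.
\medskip

Starting from $H$, apply the claim with $Z = \Lambda, \Lambda^{2/3}, \Lambda^{4/9}, \ldots$ for as long as $Z \geq Z_*$.
Over these values, $\sum 12/\log Z \leq 36/\log Z_* \leq 1/2$ and $\sum 4/Z \leq 8/Z_* \leq 1/\kappa$.
We obtain a splitting $F$ with $s_v \leq Z_*$ for all $v$ and
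$$T^*(F) \geq T^*(H)/2 - M(H)/\kappa.$$

Put $h = \log Z_*$, so that $3 \leq h \leq 3\log\Lambda \leq h(\Lambda)$.
For a vertex $u$ of $F$ of scale $\kappa$, let $A_u$ be its set of neighbours of scale $1$.
Then
$$e(A_u,N(u)) \leq 2Ch\,q(A_u) + s_u/\kappa.$$
If $s_u \leq 1/\kappa$, this holds because the left side is at most $s_u^2$; otherwise it follows from (\ref{eq:cross}).
Multiplying by $q_u$ and summing, we find that $T^*(F) \leq 4ChM^* + 2M(H)/\kappa$, where $M^*$ is the weight of the edges of $H$ whose ends have scales $1$ and $\kappa$.
Hence $T^*(H) \leq 8ChM^* + 6M(H)/\kappa$.

We now return to the original weights and scales.
The triangles of stable vertices with least scale $b$ and greatest scale $b'$ have weight at most
$$8Cb\log(C_1\kappa^2) \sum_{\substack{uv \in E \\ \{y_u,y_v\} = \{b,b'\}}} q_uq_v \;+\; \frac{6b^2}{b'} \sum_{\substack{uv \in E \\ b \leq y_u,y_v \leq b'}} q_uq_v.$$
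Sum over $b$ and $b'$, and consider an edge $uv$ with $y_u \leq y_v$.
It appears in the first term once, with coefficient $O(b\kappa) = O(y_v)$.
Its coefficients in the second term sum to at most $16y_u^2/y_v \leq 16y_v$.
The lemma follows, as $\sum_{uv \in E}(y_u+y_v)q_uq_v = \sum_v y_vq_vs_v$.
\end{proof}

In the next two lemmas $\rho$ is sufficiently large and $G$ is a $K_r$-free graph with $\rho(G) \leq \rho$.
Thus $G$ has maximum degree at most $\rho^2$, and every real vector $(a_v)$ satisfies
\begin{equation} \label{eq:Rayleigh}
\sum_{uv \in E(G)} a_ua_v \leq \frac{\rho}{2}\sum_v a_v^2.
\end{equation}
We put $\ell = \frac{1}{20}\log\rho$ and $\lambda = \ell/\rho$, and fix a power of two $\beta$ with $\log^2\rho \leq \beta < 2\log^2\rho$.
Random sets will be generated from independent random labels on the vertices.
A rule for doing so is \emph{$t$-local} if the membership of each vertex $v$ is determined by the ball of radius $t$ about $v$, together with the labels and any given scales in that ball.

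\begin{lemma} \label{lem:Process}
There is a constant $c > 0$ and a $\rho^{1/9}$-local rule which, given $G$ and scales $y_v \in \{1,2,4,\ldots,\beta\}$, produces a random independent set $I$ such that
$$\sum_v y_v^2\,\Prob(v \in I) \geq c\lambda\sum_v y_v^2,$$
and such that $\Prob(v \in I) \leq \lambda\beta$ and $\Prob(u,v \in I) \leq \rho^{-9/5}$ for all distinct $u,v$.
\end{lemma}

\begin{proof}
Put $\Lambda = \log^3\rho$, $\tau = \lceil\rho^{1/10}\rceil$, $\delta = 1/\tau$ and $Q = \sum_v y_v^2$.
Note that $e^{h(\Lambda)} = \rho^{o(1)}$.
We maintain numbers $W_v \geq 0$, initially equal to $1$, and weights $q_v = \lambda y_vW_v$.
A vertex with $W_v = 0$ is regarded as deleted.
Define
$$\Phi = \sum_v y_v^2W_v(\ell - \log W_v) - \frac{1}{\lambda}\sum_{uv \in E(G)} q_uq_v.$$
By (\ref{eq:Rayleigh}), initially $\Phi \geq \ell Q - \lambda\rho Q/2 = \ell Q/2$.
Starting with $I = \emptyset$, we perform $\tau$ rounds, each consisting of a cleaning step and a random step.

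\medskip
\noindent\emph{Cleaning.}
First delete every vertex with $W_v \notin [e^{-\ell},e^\ell]$.
Deleting a vertex with $W_v > e^\ell$ does not decrease $\Phi$, and deleting one with $W_v < e^{-\ell}$ decreases it by at most $2\ell e^{-\ell}y_v^2$.
Next delete, simultaneously, all vertices with $s_v > 4\ell y_v$.
Their vertex terms total at most $\sum 2\ell y_v^2W_v$, while the subtracted term falls by at least $\frac{1}{2\lambda}\sum q_vs_v \geq \sum 2\ell y_v^2W_v$, where these sums are over the deleted vertices.
So this does not decrease $\Phi$.
Each vertex is deleted at most once, and hence all the cleaning steps together decrease $\Phi$ by at most $2\ell e^{-\ell}Q \leq \ell Q/8$.

After cleaning, the remaining vertices form a $\Lambda$-graph, and
\begin{equation} \label{eq:clean}
s_v \leq 4\ell y_v, \qquad q_v \leq \lambda\beta e^\ell \leq \rho^{-9/10}, \qquad \Phi \leq 2\ell\sum_v y_v^2W_v.
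\end{equation}

\medskip
\noindent\emph{The random step.}
In this $\Lambda$-graph we generate the following multipliers, all independently.
\begin{itemize}
\item Each vertex $z$ is \emph{activated} with probability $\delta q_z$.
Its multiplier is $1$ outside $N(z)$.
On $N(z)$ it is $0$ if $z$ is activated and $1/(1-\delta q_z)$ otherwise.
\item Each unstable vertex $u$ takes a dense pair in $B_\Lambda(u)$ and a multiplier given by Lemma~\ref{lem:Dense} with $p = 3\delta\Lambda^2q_u$.
This value of $p$ is admissible by (\ref{eq:clean}).
The pair and the law of the multiplier are chosen by a fixed rule that inspects only $B_\Lambda(u)$ and $q_u$.
\end{itemize}
Denoting these multipliers by $m^j$, we replace $W_v$ by $W'_v = W_v\prod_j m^j_v$.
We add to $I$ each activated vertex that has no activated neighbour.
All neighbours of an activated vertex are deleted, so $I$ stays independent.
Each round passes information over distance at most $2R(\Lambda)+3$, so the whole rule is $\rho^{1/9}$-local.

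\medskip
We now estimate the effect of one random step on $\Phi$, conditional on the state before it.
By independence,
\begin{align*}
\E[W'_v\log W'_v] &= W_v\log W_v + W_v\sum_j \E[m^j_v\log m^j_v], \\
\E[W'_uW'_v] &= W_uW_v\prod_j(1+c^j_{uv}),
\end{align*}
where $c^j_{uv} = \Cov(m^j_u,m^j_v) \geq -1$.
The second kind of multiplier can affect $v$ only if its unstable vertex lies in $B_\Lambda(v)$.
So (\ref{eq:ball}) and Lemma~\ref{lem:Dense} give, for each edge $uv$,
$$\sum_j|c^j_{uv}| \leq \sigma := 2\delta\Lambda + 3\delta\Lambda^2e^{(C+1)h(\Lambda)} = \delta\rho^{o(1)}.$$
As $\sigma^2 \leq \delta$, it follows that $\prod_j(1+c^j_{uv}) \leq \exp(\sum_j c^j_{uv}) \leq 1 + \sum_j c^j_{uv} + \delta$.
Consequently, if $\Phi'$ is the new potential, then $\lambda(\Phi - \E\Phi')$ is at most $\delta M$ plus the sum of the costs of all the multipliers.

Write $S = \sum_v y_vq_vs_v \geq M$, and let $q^*$ be the total weight of the unstable vertices.
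The first kind of multiplier, for a vertex $z$, has $\E[m_v\log m_v] \leq 2\delta q_z$ and $\Cov(m_u,m_v) \leq 2\delta q_z$ for $u,v \in N(z)$.
These multipliers therefore cost at most $2\delta S + 6\delta T$ in total.
The multipliers of the second kind cost at most $-3\delta\Lambda^2q^*$.
By Lemma~\ref{lem:Triangles} we have $T \leq C'S + \Lambda^2q^*/2$, so the terms involving $q^*$ cancel.
With $C_2 = 4(6C'+3)$, we conclude from (\ref{eq:clean}) that
\begin{equation} \label{eq:drift}
\lambda(\Phi - \E\Phi') \leq (6C'+3)\delta S \leq C_2\ell\sum_v y_v^2\,\delta q_v.
\end{equation}

Let $A$ be the expected sum of $y_v^2$ over all activations in the process.
Equivalently, $A$ is the sum over all rounds of $\E\sum_v y_v^2\,\delta q_v$.
Suppose that $A < \lambda Q/(8C_2)$.
Then by (\ref{eq:drift}), after every cleaning step we have
$$\E\Phi \geq \ell Q/2 - \ell Q/8 - C_2\ell A/\lambda \geq \ell Q/4,$$
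and hence $\E\sum_v y_v^2W_v \geq Q/8$ by (\ref{eq:clean}).
Since $q_v \geq \lambda W_v$, summing over the rounds gives $A \geq \lambda Q/8$, a contradiction.
Thus $A \geq \lambda Q/(8C_2)$.

Given the past, the activations in a round are independent and each has probability at most $\delta\rho^{-9/10}$.
Summing over pairs of rounds shows that $\Prob(u,v \in I) \leq \rho^{-9/5}$.
It also shows that the number $N_v$ of rounds in which $v$ is added to $I$ satisfies $\E\binom{N_v}{2} \leq \rho^{-9/5}$.
An activated vertex is added with probability at least $1-\delta\Lambda \geq 1/2$.
As $\Prob(v \in I) \geq \E N_v - \E\binom{N_v}{2}$, we obtain
$$\sum_v y_v^2\,\Prob(v \in I) \geq A/2 - \rho^{-9/5}Q \geq \lambda Q/(32C_2).$$
Finally, $\E W_v \leq 1$ throughout, so $\Prob(v \in I) \leq \tau\delta\lambda y_v \leq \lambda\beta$.
\end{proof}

\begin{lemma} \label{lem:Sample}
Let $\gamma = c\lambda/64$.
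There is a $\rho^{1/8}$-local rule producing a random set $I \subseteq V(G)$ such that $G[I]$ is $4$-colourable, $\Prob(v \in I) \geq \gamma$ for all $v$, and $\Prob(u,v \in I) \leq \rho^{-9/5}$ for all distinct $u,v$.
\end{lemma}

\begin{proof}
First let $y_v \in \{1,2,4,\ldots\}$ be arbitrary scales, and let $V_j = \{v \mid \beta^j \leq y_v < \beta^{j+1}\}$.
Apply Lemma~\ref{lem:Process} independently to each $G[V_j]$, with scales $y_v/\beta^j$, and let $J$ be the union of the resulting sets.
Obtain $I$ from $J$ by removing, for every $j$, each vertex of $V_j$ that has a neighbour in $J \cap V_{j'}$ for some $j' \geq j+4$.
Colouring $V_j$ by $j$ modulo $4$ properly colours $G[I]$.
The bound on $\Prob(u,v \in I)$ holds within each $V_j$ by Lemma~\ref{lem:Process}, and between different sets $V_j$ because $(\lambda\beta)^2 \leq \rho^{-9/5}$.

If $u$ can cause the removal of $v$, then $y_v^2 \leq y_uy_v/\beta^3$.
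By (\ref{eq:Rayleigh}), the expected sum of $y_v^2$ over the removed vertices is at most
$$\frac{(\lambda\beta)^2}{\beta^3}\sum_{uv \in E(G)} y_uy_v \leq \frac{\lambda\ell}{\beta}\sum_v y_v^2.$$
Since $\ell/\beta = o(1)$, we obtain
\begin{equation} \label{eq:weighted}
\sum_v y_v^2\,\Prob(v \in I) \geq \frac{c\lambda}{2}\sum_v y_v^2 = 32\gamma\sum_v y_v^2.
\end{equation}

It remains to choose the scales.
Take an integer $g$ with $\gamma4^g > |V(G)|$.
Given $\alpha \in [0,g]^{V(G)}$, let each vertex independently choose $a_v \in \{\lfloor\alpha_v\rfloor,\lceil\alpha_v\rceil\}$ with mean $\alpha_v$, and construct $I$ as above with $y_v = 2^{a_v}$.
We regard $a_v$ as part of the label of $v$, so for fixed $\alpha$ this rule is $\rho^{1/8}$-local.
The probability $f_v(\alpha)$ that $v \in I$ is continuous in $\alpha$.
As $4^{\alpha_v-1} \leq y_v^2 \leq 4^{\alpha_v+1}$, inequality (\ref{eq:weighted}) gives
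\begin{equation} \label{eq:alpha}
\sum_v 4^{\alpha_v}f_v(\alpha) \geq 2\gamma\sum_v 4^{\alpha_v}.
\end{equation}

Consider the map that replaces each $\alpha_v$ by the point of $[0,g]$ nearest to $\alpha_v + \gamma - f_v(\alpha)$.
By Brouwer's theorem it has a fixed point $\alpha$.
There, $f_v(\alpha) \leq \gamma$ if $\alpha_v > 0$, and $f_v(\alpha) \geq \gamma$ if $\alpha_v < g$.
The first property and (\ref{eq:alpha}) imply that $\gamma\sum_v 4^{\alpha_v} \leq |V(G)|$.
Hence $\alpha_v < g$, and so $f_v(\alpha) \geq \gamma$, for every $v$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Main}]
Suppose first that $\rho$ is sufficiently large.
The Perron--Frobenius Theorem, applied to each component, gives a positive vector $(x_v)$ with
\begin{equation} \label{eq:Perron}
\sum_{u \in N(v)} x_u \leq \rho x_v \qquad \text{for all } v.
\end{equation}
Order the vertices so that $x_v$ is non-decreasing, and let $N_<(v)$ be the set of neighbours of $v$ that precede it.
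For $X \subseteq V(G)$ define
$$\mu_v(X) = \sum_{u \in X \cap N_<(v)} \frac{x_u}{x_v}.$$
Each term is at most $1$, and $\mu_v(V(G)) \leq \rho$.
Let $k = \lceil 8/\gamma \rceil = O(\rho/\log\rho)$, let $I_1, \ldots, I_k$ be independent samples from Lemma~\ref{lem:Sample}, and let $U$ be the set of vertices lying in none of them.
We claim that, with positive probability, $\mu_v(U) \leq \rho/16$ for every $v$.

Fix $v$.
Put $I'_j = I_j$ if $\mu_v(I_j) \leq \rho^{1/3}$, and $I'_j = \emptyset$ otherwise.
For $u \in N_<(v)$, Markov's inequality and the bound on pairs give
$$\Prob(u \in I_j \sm I'_j) \leq \frac{\rho\cdot\rho^{-9/5}}{\rho^{1/3}-1} \leq \frac{\gamma}{2}.$$
So the set $U' \supseteq U$ of vertices lying in no $I'_j$ satisfies $\E\mu_v(U') \leq (1-\gamma/2)^k\rho \leq \rho/32$.
Changing one sample changes $\mu_v(U')$ by at most $\rho^{1/3}$.
By McDiarmid's bounded differences inequality,
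$$\Prob\big(\mu_v(U) > \rho/16\big) \leq \exp\Big(-\frac{2(\rho/32)^2}{k\rho^{2/3}}\Big) \leq \exp(-\rho^{1/3}).$$
This event depends only on labels within distance $\rho^{1/8}+1$ of $v$.
It is therefore mutually independent of the corresponding events for all but at most $(\rho^2+1)^{2\rho^{1/8}+2} \leq \exp(\rho^{1/4})$ vertices.
The claim follows from the Lov\'asz Local Lemma.

Fix samples as in the claim, and let $(a_v)_{v \in U}$ be any real vector.
For an edge $uv$ of $G[U]$ with $u \in N_<(v)$ we have
$$2a_ua_v \leq \frac{4x_u}{x_v}a_v^2 + \frac{x_v}{4x_u}a_u^2.$$
Summing over the edges, and using the claim for the first terms and (\ref{eq:Perron}) for the second, we obtain
$$2\sum_{uv \in E(G[U])} a_ua_v \leq \Big(4\cdot\frac{\rho}{16} + \frac{\rho}{4}\Big)\sum_{v \in U}a_v^2.$$
Thus $\rho(G[U]) \leq \rho/2$, while $\chi(G) \leq 4k + \chi(G[U])$.

We have shown that there are constants $\rho_0 \geq 16$ and $C_3$ such that, for $\rho \geq \rho_0$, removing at most $C_3\rho/\log\rho$ independent sets leaves a graph of spectral radius at most $\rho/2$.
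Choose $C_r \geq 3C_3$ so large that Wilf's bound implies the theorem for $2 \leq \rho \leq \rho_0$.
For $\rho \geq 16$ we have $(\rho/2)/\log(\rho/2) \leq \frac23\rho/\log\rho$, so the theorem follows by induction on $\lfloor\log_2\rho\rfloor$.
\end{proof}

\section{Proof of Theorem~\ref{thm:Digraph}}

Given a linear order on the vertices of a digraph, an arc from $u$ to $v$ is \emph{backward} if $v$ precedes $u$.
The \emph{backedge graph} is the undirected graph formed by the backward arcs.
Theorem~\ref{thm:Digraph} reduces to Theorem~\ref{thm:Main} by the following lemma.

\begin{lemma} \label{lem:Order}
Every digraph $D$ has a vertex order whose backedge graph has spectral radius at most $2\rho(D)$.
\end{lemma}

\begin{proof}
The strongly connected components can be arranged so that no arc between two of them is backward, and each has spectral radius at most $\rho(D)$.
So we may assume that $D$ is strongly connected and has at least two vertices.
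By the Perron--Frobenius Theorem there are positive vectors $(x_v)$ and $(z_v)$ with
$$\sum_{v \in N^+(u)} x_v = \rho(D)x_u \quad\text{for all } u, \qquad \sum_{u \in N^-(v)} z_u = \rho(D)z_v \quad\text{for all } v.$$
Order the vertices so that $z_v/x_v$ is non-decreasing.
If the arc from $u$ to $v$ is backward, then $(x_v/x_u)(z_u/z_v) \geq 1$.
Hence, for any real vector $(a_v)$,
$$2a_ua_v \leq \frac{x_v}{x_u}a_u^2 + \frac{z_u}{z_v}a_v^2.$$
The sum of the right side over all arcs of $D$ is $2\rho(D)\sum_v a_v^2$.
This bounds the quadratic form of the backedge graph, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Digraph}]
Let $G$ be the backedge graph given by Lemma~\ref{lem:Order}.
It is $K_r$-free, so Theorem~\ref{thm:Main} gives $\chi(G) \leq 2C_r\rho/\log(2\rho)$.
Every directed cycle of $D$ contains a backward arc.
Hence no colour class of a proper colouring of $G$ contains a directed cycle, and $\dic(D) \leq \chi(G) \leq 2C_r\rho/\log\rho$.
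\end{proof}

\end{document}
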